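\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\xm}{x_{\max}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{The Limits of Exploitation: Contracting with Endogenous Degrees of Naivet\'e}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balzer and Young (2026) show that costly cognition disciplines a monopolist whose customers are either fully naive or fully sophisticated. We allow every degree of naivet\'e, random learning, and heterogeneous cost functions. If cognitive options are stochastically ordered, a single inequality between the depth and reach of exploitation characterizes the menus and distributions of naivet\'e that can arise in equilibrium. We give necessary and sufficient conditions for exploitation to survive, and for its average depth never to exceed the exogenous screening benchmark. The ordering is also necessary: without it, cognition can multiply the depth of exploitation by an arbitrarily large factor.
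\end{abstract}

\section{Introduction}

Consumers who stand to lose from misjudging their own behavior have a reason to understand it better. \citet{BY} build this response into a monopolist's contracting problem. Their central result (Proposition~2 of their paper) is that the equilibrium depth of exploitation satisfies $0<x^*\le\bar x$, where $\bar x>0$ is the depth under exogenous cognition. They assume that a single investment takes a consumer from complete naivet\'e to complete sophistication. The monopolist then has only one depth to choose, and screening costs it nothing.

In this paper, we determine when the conclusion holds without that assumption. Consumers choose among lotteries over a continuum of degrees of naivet\'e, each according to her own cost function. The monopolist chooses an entire schedule of exploitation, which both screens consumers and steers what they learn.

To see the difficulty, consider a borrower who overestimates her chance of repaying early. A short course would make her a little more cautious. A session with a counselor might cure her optimism entirely, but might also do nothing. The lender prefers the course, because a slightly cautious borrower is still profitable. It can steer her toward the course by making complete naivet\'e very expensive, even more expensive than it would choose if she could not learn at all. The ability to learn has then become a reason to deepen exploitation.

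Section~\ref{sec:model} sets out the model. Section~\ref{sec:results} shows that this reversal cannot happen if each consumer's options are ranked by first-order stochastic dominance or, more generally, if her costs are submodular. Our main result, Proposition~\ref{prop:main}, is a \emph{depth--reach inequality} that holds in every equilibrium. It implies the upper bound of Balzer and Young, together with a sharper bound for each partially naive consumer. It cannot be improved, since every menu and distribution of naivet\'e that satisfy it form an equilibrium for some population. Proposition~\ref{prop:survive} gives the exact condition under which exploitation survives. Proposition~\ref{prop:average} identifies exactly the markets in which average exploitation is always at most what a screening monopolist would choose if the same distribution of naivet\'e were exogenous.

Section~\ref{sec:PA} asks which cognitive tools a policymaker can offer without endangering the upper bound. A set of tools is safe if and only if it is stochastically ordered (Proposition~\ref{prop:safe}). Two tools that are each safe can together raise average exploitation from almost zero to almost the largest feasible level.

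\section{Related Literature}

We draw on two literatures. The first studies contracting with naive consumers. Our notion of partial naivet\'e, and its treatment as a screening variable in the manner of \citet{MR}, are due to \citet{ES}, who take its distribution as given. The closest paper is \citet{BY}. From it we take the contracting environment, the loss function $L$, the distinction between depth and reach, and the assumption that cognition responds to realized utility. Their baseline model is a special case of ours, as are their models of ex-ante and ex-post sophistication policies.

The second studies screening when types respond to the mechanism. \citet{GMSZ} consider bidders who invest in their valuations, and \citet{Wang} a researcher who invests in lowering his cost. \citet{MRT} show that costly learning about a valuation distorts quality downward. In those papers the agent seeks information rents. Here the rents are imaginary, and the consumer changes her type to reduce what she loses.

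Our proofs use the lattice argument of \citet{Topkis}, the reflection map of \citet{Sk}, and the unit-by-unit approach to tariffs in \citet{Wilson}. Proposition~\ref{prop:safe} is a maximal-domain result in the style of \citet{GS}.

\section{The Model}\label{sec:model}

\textbf{Model Overview:} A monopolist posts contracts. Each consumer $i\in[0,1]$ then selects a lottery over degrees of naivet\'e. Once her degree is realized, she signs a contract and later picks an outcome from it.

\medskip\noindent\textbf{Outcomes and Preferences:} These are as in \citet{BY}. A \emph{market} is a triple of continuous functions $u,v,c$ on $Z=[0,1]$ that vanish at zero, such that $u-c$ and $v-c$ have unique maximizers $z_u^*$ and $z_v^*$. An outcome $y=(\alpha,p)\in\Delta(Z)\times\mathbb R$ yields long-run utility $U(y)=\int u\dd\alpha-p$, short-run utility $V(y)=\int v\dd\alpha-p$, and profit $p-\int c\dd\alpha$. The outside option yields zero. Write
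\begin{gather*}
W^*=\max(u-c),\qquad \xm=\max(u-v)-\min(u-v),\\
\bar x=\max(u-v)-(u-v)(z_v^*).
\end{gather*}
We assume $\bar x>0$. For $q\in[0,\xm]$, let
\[
L(q)=W^*-\max\Bigl\{\int(u-c)\dd\alpha:\ \max(u-v)-\int(u-v)\dd\alpha\ge q\Bigr\}.
\]
The function $L$ is continuous, convex and nondecreasing, $L(0)=0$, and $\bar x$ uniquely maximizes $q-L(q)$ (Appendix~\ref{app:A}). Derivatives of convex functions are left derivatives, and we set $L'(0)=0$. Let $\ell_0=\lim_{q\downarrow0}L(q)/q$. Since $\bar x>0$, we have $\ell_0<1$.

\medskip\noindent\textbf{Cognitive States and Directed Menus:} A direct contract consists of an outcome $y_u$ that is best under $U$ and an outcome $y_v$ that is best under $V$. Everyone eventually picks $y_v$. A consumer of \emph{degree} $\theta\in[0,1]$ expects to pick $y_u$ with probability $\theta$. She therefore values the contract at $U(y_v)+\theta d$, where $d=U(y_u)-U(y_v)$ is the contract's \emph{gap}. Degree $0$ is sophistication and degree $1$ is full naivet\'e.

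A directed menu assigns to each degree a direct contract that it weakly prefers to the others and to the outside option. The \emph{depth of exploitation} at $\theta$ is $x(\theta)=U(y_v^0)-U(y_v^\theta)$.

\begin{lemma}\label{lem:reduce}
The gap schedules of directed menus are exactly the nondecreasing functions $d:[0,1]\to[0,\xm]$. Given $d$, the depth is
\begin{equation}\label{eq:x}
x(\theta)=\int_0^\theta[d(\theta)-d(t)]\dd t,
\end{equation}
and the most profitable directed menu earns $W^*+\pi(\theta)$ from each degree $\theta$, where $\pi(\theta)=x(\theta)-L(d(\theta))$.
\end{lemma}

From now on a \emph{menu} is such a function $d$, and profit means the excess profit $\pi$. A menu is summarized by its convex \emph{tariff}
\[
P(q)=\int_0^1[q-d(t)]^+\dd t,\qquad P'(q)=\Leb\{t:d(t)<q\}.
\]
We have $x(\theta)=P(d(\theta))$, and $d(\theta)$ maximizes $\theta q-P(q)$ on $[0,\xm]$. It is as if the monopolist sold units of a worthless good that degree $\theta$ believes to be worth $\theta$ each.

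\medskip\noindent\textbf{Cognitive Investment:} Consumer $i$ pays $\kappa_i(\mu)\in[0,\infty]$ to draw her degree from $\mu\in\Delta([0,1])$. Her \emph{options} are the lotteries with finite cost, and she seeks to minimize the loss $\int x\dd\mu+\kappa_i(\mu)$. A \emph{population} is a Borel function $(i,\mu)\mapsto\kappa_i(\mu)$, normalized so that $\inf_\mu\kappa_i(\mu)=0$.

Write $\mu\succeq\nu$ for first-order stochastic dominance, and let $S_\mu(t)=\mu([t,1])$. The lotteries $\mu\vee\nu$ and $\mu\wedge\nu$ have survival functions $\max\{S_\mu,S_\nu\}$ and $\min\{S_\mu,S_\nu\}$.

\begin{definition}
A set of lotteries is \emph{ordered} if any two of its members are comparable under $\succeq$. Costs are \emph{submodular} if $\kappa_i(\mu\vee\nu)+\kappa_i(\mu\wedge\nu)\le\kappa_i(\mu)+\kappa_i(\nu)$ for all $i,\mu,\nu$.
\end{definition}

If each consumer's options are ordered, costs are submodular whatever their values. This covers \emph{deterministic} cognition, in which all options are point masses $\delta_\theta$. The baseline model of Balzer and Young has the two options $\delta_1$ and $\delta_0$. Submodularity also covers flexible learning from a default $\mu_i^0$, for instance at cost $\int_0^1(S_\mu-S_{\mu_i^0})^2\dd t$.

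\medskip\noindent\textbf{Equilibrium:} A \emph{play} consists of a menu and a measurable assignment of options $\mu_i$ to consumers. A consumer's \emph{regret} is her loss minus the infimum of her possible losses, and the regret of the play is the average of these. The play's \emph{market outcome} is its tariff together with the joint distribution of $(\theta,d)$. We use $\E$ and $\Pr$ for this distribution and write $x=P(d)$.

Because $x$ can jump, a consumer who can fine-tune her degree may have no exact best response. We therefore call a market outcome \emph{attainable} if it is a limit of outcomes of plays whose regrets tend to zero. Tariffs converge uniformly and distributions weakly. An \emph{equilibrium} is an attainable outcome that maximizes $\E[P(d)-L(d)]$. Ties are thus resolved in the monopolist's favor.

Appendix~\ref{app:A} shows that an equilibrium always exists. It also shows that taking limits adds nothing in the model of Balzer and Young, or in a \emph{finite} population, meaning one with finitely many cost functions and finitely many options.

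\section{Equilibrium Analysis}\label{sec:results}

We first describe the benchmarks with fixed cognition, and then characterize what can happen when cognition responds to the menu.

\subsection{Exogenous Cognitive States}

Suppose first that everyone has the same fixed degree $\theta$. The monopolist sets $x=\theta d$ and maximizes $\theta d-L(d)$. Define
\[
\bar d(\theta)=\max\,\operatorname*{arg\,max}_{q\in[0,\xm]}\{\theta q-L(q)\},\qquad
\bar x(\theta)=\theta\bar d(\theta),\qquad H(\theta)=L(\bar d(\theta)).
\]
Thus $\bar x(\theta)$ is the greatest optimal depth against a consumer whose degree is known and fixed, and $H(\theta)$ is the accompanying allocative loss. All three functions are nondecreasing, and $\bar x(1)=\bar x$. Moreover,
\begin{equation}\label{eq:dbar}
q\le\bar d(\theta)\iff L'(q)\le\theta .
\end{equation}

If degrees instead have a fixed distribution $G$, the monopolist must screen. Let
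\[
M_G(\ell)=\max_{t\in[0,1]}(t-\ell)^+S_G(t),\qquad \ell\ge0,
\]
be the monopoly profit from one unit that costs $\ell$. The next lemma is standard.

\begin{lemma}\label{lem:exo}
Suppose that degrees are exogenous with distribution $G$. Then maximal profit is $\int_0^{\xm}M_G(L'(q))\dd q$, and every optimal menu satisfies
\[
[P'(q)-L'(q)]\Pr(d\ge q)=M_G(L'(q))\quad\text{for almost every }q.
\]
\end{lemma}

With only the degrees $0$ and $1$, the two benchmarks prescribe the same depths. With partial naivet\'e they differ, so we compare endogenous cognition with each.

\subsection{Endogenous Cognition}

The $q$th unit of the gap adds $P'(q)$ to the depth of exploitation, and it reaches the consumers with $d\ge q$. Our main result relates the two.

\begin{prop}\label{prop:main}
\begin{enumerate}[(a)]
\item Suppose that costs are submodular. Then every equilibrium satisfies the depth--reach inequality
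\begin{equation}\label{eq:DR}
\E\bigl[L'(d)\mid d\ge q\bigr]\le P'(q)\quad\text{for all $q>0$ with $\Pr(d\ge q)>0$.}\tag{DR}
\end{equation}
In particular, $d\le\bar d(\theta)$ and $x\le\bar x(\theta)\le\bar x$ with probability one.
\item Conversely, suppose that a menu and a distribution of degrees generate a market outcome satisfying \eqref{eq:DR}. Then that outcome is an equilibrium, with zero regret, for some population with deterministic cognition.
\end{enumerate}
\end{prop}

To understand the inequality, imagine withdrawing the $q$th unit from every contract that contains it. The monopolist loses $P'(q)$ on each consumer reached, and saves that consumer's marginal allocative loss $L'(d)$. The withdrawal also flattens the depth schedule, so consumers become weakly more naive. This response need not help the monopolist, since profit need not rise with naivet\'e. The key step is that further units can always be withdrawn so that profit does rise with naivet\'e, and falls at no degree. A violation of \eqref{eq:DR} therefore yields a profitable deviation. Adding units, by contrast, may provoke learning. Part (b) shows that this threat can deter every addition, so the model implies no further restriction.

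We next ask when exploitation survives. No unit costs less than $\ell_0$, so only degrees above $\ell_0$ can be profitable. The number
\[
k_i=\inf_\mu\Bigl\{\kappa_i(\mu)+\int(\theta-\ell_0)^+\dd\mu\Bigr\}
\]
measures how hard it is for consumer $i$ to avoid them. If $\kappa_i$ is lower semicontinuous, then $k_i=0$ means that she has a free option supported on $[0,\ell_0]$.

\begin{prop}\label{prop:survive}
Suppose that costs are submodular. Then $\E x>0$ in every equilibrium if and only if $k_i>0$ for a positive mass of consumers. The ``if'' part holds for arbitrary costs.
\end{prop}

In the model of Balzer and Young, $k_i=\min\{\kappa_i(\delta_0),1-\ell_0\}>0$ almost surely. Propositions~\ref{prop:main}(a) and~\ref{prop:survive} therefore contain their result $0<x^*\le\bar x$.

The screening benchmark is more demanding, because screening itself already limits exploitation. Whether cognition limits it further depends on the curvature of $H$.

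\begin{prop}\label{prop:average}
\begin{enumerate}[(a)]
\item Suppose that $H$ is convex on $[0,1]$ and costs are submodular. Take an equilibrium with distribution of degrees $G^*$, and any $G\succeq G^*$. Then equilibrium average depth is at most the average depth under any optimal menu for the exogenous distribution $G$.
\item Suppose that $H$ is not convex. Then some population with deterministic cognition has an equilibrium whose average depth strictly exceeds that under every optimal menu for the same distribution of degrees, held fixed.
\end{enumerate}
\end{prop}

For example, $u(z)=z$, $v(z)=0$ and $c(z)=z^2/2$ give $L(q)=q^2/2$ and $H(\theta)=\theta^2/2$, so part (a) applies. Part (b) arises because the monopolist can discourage learning by exploiting the moderately naive more. This happens in the market that Balzer and Young use for their Examples 1 and 2.

\begin{example}
Let $u(z)=z$, $v(z)=0$ and $c(z)=z/2$, so that $L(q)=q/2$. Let two thirds of consumers have degree $3/5$ and the rest degree $1$. With exogenous cognition only the fully naive are exploited, and average depth is $1/3$. Now consider the menu whose gap jumps from $0$ to $1/2$ at degree $3/5$, and to $1$ at degree $1$. It satisfies \eqref{eq:DR}, so it is an equilibrium for some population. Its depths are $3/10$ and $4/5$, with average $7/15$.
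\end{example}

\section{Policy Analysis}\label{sec:PA}

Courses, advice and disclosure change the cognitive options that consumers have. A policymaker may know what such tools do without knowing how costly people find them. We therefore look for a guarantee that holds for all costs.

\begin{definition}
A set of lotteries $\mathcal A$ is \emph{safe} if $x\le\bar x(\theta)$ with probability one in every equilibrium, for every market and every population in which each consumer has either only deterministic options or only options in $\mathcal A$.
\end{definition}

\begin{prop}\label{prop:safe}
A set of lotteries is safe if and only if it is ordered. If it is not ordered, there are a market and a finite population of the above kind such that every equilibrium exploits a positive mass of consumers with $\bar x(\theta)=0$.
\end{prop}

Exogenous cognition is a special case of submodular costs. By Proposition~\ref{prop:main}, these consumers would therefore be exploited under no exogenous distribution of naivet\'e. The monopolist exploits them at a loss in order to steer other consumers toward the tool it prefers. Any crossing of two survival functions, however slight, is enough for this.

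The next example shows that the failure can be large and can affect nearly everyone.

\begin{example}\label{ex:big}
Fix $\varepsilon\in(0,1/2)$. Let $u(z)=2z$ and $v(z)=z$, and let $c$ have slope $1-\varepsilon^2/2$ on $[0,1-\varepsilon]$ and slope $3$ thereafter. Then $\bar x=\varepsilon$ and $\xm=1$. Consumers are identical and can remain fully naive for free. There are two tools:
\begin{align*}
A&=(1-\varepsilon)\delta_1+\varepsilon\delta_0, & \kappa(A)&=\varepsilon^2/2,\\
B&=(1-2\varepsilon)\delta_1+2\varepsilon\delta_{1-\varepsilon/2}, & \kappa(B)&=\varepsilon^2/2+\varepsilon(1-2\varepsilon).
\end{align*}
If at most one tool is available, no consumer's equilibrium depth exceeds $\varepsilon$. If both are available, average depth is at least $(1-2\varepsilon)^2$ in every equilibrium.
\end{example}

Hence, for unrestricted cognition, no fixed multiple of $\bar x$ bounds even average depth. Nor can the feasibility bound $\xm$ be improved by any constant factor.

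\section{Conclusion}

The discipline that cognition imposes on a monopolist rests on the ranking of cognitive options. With that ranking, it extends to all degrees of naivet\'e and all cost functions, and the depth--reach inequality describes it completely. Without the ranking, exploitation becomes a way of influencing how consumers learn. Our comparisons concern the depth of exploitation under monopoly. We leave open the corresponding comparisons for welfare net of cognitive costs, and for competing firms.

\appendix
\section{Menus and Equilibrium}\label{app:A}

\textbf{The loss function.} Clearly $L$ is nondecreasing and $L(0)=0$. Mixing lotteries shows that $L$ is convex, and compactness of $\Delta(Z)$ that it is lower semicontinuous. It is therefore continuous on $[0,\xm]$. When $q+\int(u-c)\dd\alpha$ is maximized jointly over feasible $(q,\alpha)$, the constraint binds. The objective becomes $\max(u-v)+\int(v-c)\dd\alpha$, so the unique solution is $\alpha=\delta_{z_v^*}$ and $q=\bar x$.

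\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Consider a direct contract with $U(y_v)=a$ and gap $q\ge0$. The constraint $V(y_v)\ge V(y_u)$ reads $q\le\int(u-v)\dd\alpha_u-\int(u-v)\dd\alpha_v$. Hence $q\le\xm$, and profit $\int(u-c)\dd\alpha_v-a$ is at most $W^*-a-L(q)$. For any $a$ and any $q\in[0,\xm]$ this bound is attained: put $\alpha_u$ on a maximizer of $u-v$, let $\alpha_v$ solve the problem defining $L(q)$, and set prices to give $a$ and $q$.

By the envelope argument of \citet{My}, self-selection holds if and only if $d$ is nondecreasing and $a(\theta)+\theta d(\theta)=a(0)+\int_0^\theta d(t)\dd t$. This gives \eqref{eq:x}. Participation is then equivalent to $a(0)\ge0$, and $a(0)=0$ is most profitable.
\end{proof}

\noindent\textbf{Existence.} The partial infimum of a Borel function on a product of Polish spaces is universally measurable, and for each $\eta>0$ there is a universally measurable selection of $\eta$-minimizers \citep[Propositions 7.47 and 7.50]{BS}. So regret is well defined, and every menu has plays in which all consumers have regret at most $\eta$.

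Tariffs are convex, nondecreasing and $1$-Lipschitz, and vanish at zero. Market outcomes therefore lie in a compact metric space, on which profit is continuous. The attainable set is nonempty, and closed by a diagonal argument. Hence an equilibrium exists. Compactness also gives the following fact: along any sequence of plays with vanishing regret, the limit superior of profit is at most equilibrium profit.

The identity $\E[\max_q\{\theta q-P(q)\}-\theta d+P(d)]=0$ passes to limits. Thus every attainable outcome satisfies, almost surely,
\begin{equation}\label{eq:IC}
P'(q)\le\theta\ \text{ for all }q\in(0,d],\qquad\text{and hence}\qquad x\le\theta d.
\end{equation}

\noindent\textbf{Exact best responses.} Take plays with vanishing regret. By Helly's theorem, along a subsequence their menus converge pointwise to a menu $d$. Depths and tariffs converge by dominated convergence. In a finite population, we may also assume that the share of each class choosing each option converges. The loss from each option converges, so only optimal options keep a positive share. The limit is thus the outcome of a play with zero regret.

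In the model of Balzer and Young, $\delta_1$ is free and the cost of $\delta_0$ has a continuous distribution function $F$. Vanishing regret forces the sophisticated share to converge to $F(x(1))$, so the limit again has zero regret. Its profit is at most $[1-F(x(1))][x(1)-L(x(1))]$, with equality for the menu $d(\theta)=x(1)\one\{\theta=1\}$. This is their objective, so the equilibrium depths coincide with theirs.

\section{Proofs of Section~\ref{sec:results}}

\begin{proof}[Proof of Lemma~\ref{lem:exo}]
Take any attainable outcome whose distribution of degrees is dominated by $G$. By \eqref{eq:IC}, $\Pr(d\ge q)\le S_G(P'(q))$. Therefore
\begin{equation}\label{eq:M}
[P'(q)-\ell]\Pr(d\ge q)\le M_G(\ell)\qquad(q>0,\ \ell\ge0),
\end{equation}
and
\begin{equation}\label{eq:profit}
\E[x-L(d)]=\int_0^{\xm}[P'(q)-L'(q)]\Pr(d\ge q)\dd q\le\int_0^{\xm}M_G(L'(q))\dd q.
\end{equation}
For $\ell\le1$, let $t(\ell)$ be the largest maximizer of the upper semicontinuous function $(t-\ell)S_G(t)$ on $[\ell,1]$. By increasing differences, $t(\ell)$ is nondecreasing. The menu $d(\theta)=\Leb\{q\in(0,\bar x]:t(L'(q))\le\theta\}$ has
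\[
\pi(\theta)=\int_0^{\bar x}[t(L'(q))-L'(q)]\one\{t(L'(q))\le\theta\}\dd q.
\]
Since $M_G(L'(q))=0$ for $q>\bar x$, it attains the bound in \eqref{eq:profit} under $G$. Every optimal menu must then give equality of the integrands almost everywhere.
\end{proof}

\subsubsection*{B.1\quad Trimming a Menu}

Call a menu $\hat d$ a \emph{trimming} of $d$ if $d-\hat d$ is also a menu. Trimming is transitive. Since \eqref{eq:x} is linear in $d$, the difference $x-\hat x$ is then nondecreasing.

Every measurable $\phi:[0,\xm]\to[0,1]$ defines a trimming, with
\begin{equation}\label{eq:trim}
\hat d(\theta)=\int_0^{d(\theta)}\phi(q)\dd q,\qquad \hat x(\theta)=\int_0^{d(\theta)}\phi(q)P'(q)\dd q.
\end{equation}
The second formula holds because $\hat x(\theta)=\int_0^1\int_0^{d(\theta)}\phi(q)\one\{q>d(t)\}\dd q\dd t$. Conversely, every trimming has this form. Indeed, $0\le\hat d\le d$ and $0\le\hat d(\theta)-\hat d(t)\le d(\theta)-d(t)$ for $t\le\theta$. So $\hat d=\Phi\circ d$ for a nondecreasing $1$-Lipschitz function $\Phi$ on $\{0\}\cup d([0,1])$ with $\Phi(0)=0$. Extend $\Phi$ to $[0,\xm]$ with these properties and take its derivative.

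We use the following construction twice. Let $f,b$ be nonnegative nondecreasing functions on $[0,1]$, and let $e(\theta)=\sup_{t\le\theta}[f(t)-b(t)]^+$. Then
\begin{equation}\label{eq:reflect}
\text{$e$ and $f-e$ are nonnegative and nondecreasing, and } f-e\le b.
\end{equation}
To see this, write $(f-e)(\theta)=\min\{f(\theta),\inf_{t\le\theta}[b(t)+f(\theta)-f(t)]\}$. This lies in $[0,b(\theta)]$. When $\theta$ increases, the existing terms weakly increase, and each new term is at least the old value of $b(\theta)$.

\begin{lemma}\label{lem:prune}
Every menu $d$ has a trimming $d^\circ$ whose profit $\pi^\circ$ is nondecreasing and satisfies $\pi^\circ\ge\pi$ everywhere.
\end{lemma}

\begin{proof}
Apply \eqref{eq:reflect} with $f=d$ and $b=\bar d$, and set $d^\circ=d-e$. This is a trimming with $d^\circ\le\bar d$. Let $P_\circ$ and $P_e$ be the tariffs of the menus $d^\circ$ and $e$.

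If $d^\circ(t)\ge q>0$, then $L'(q)\le t$ by \eqref{eq:dbar}. Taking the infimum over such $t$ gives $L'(q)\le P_\circ'(q)$ on $(0,d^\circ(1)]$. Hence $\pi^\circ(\theta)=\int_0^{d^\circ(\theta)}(P_\circ'-L')\dd q$ is nondecreasing.

Next, by linearity of \eqref{eq:x},
\[
\pi^\circ(\theta)-\pi(\theta)=\int_0^{e(\theta)}\bigl[L'(d^\circ(\theta)+q)-P_e'(q)\bigr]\dd q.
\]
Fix $q\in(0,e(\theta))$ and choose $t\le\theta$ with $d(t)-\bar d(t)>\max\{q,e(\theta)-q\}$. Then $e(t)>q$, so $P_e'(q)\le t$. Also,
\[
d^\circ(\theta)+q=d(\theta)-[e(\theta)-q]>d(\theta)-d(t)+\bar d(t)\ge\bar d(t),
\]
so $L'(d^\circ(\theta)+q)>t$ by \eqref{eq:dbar}. The integrand is therefore nonnegative.
\end{proof}

\begin{lemma}\label{lem:respond}
Suppose that costs are submodular. Take a play with menu $d$, distribution of degrees $G$ and regret $r$. For every trimming $\hat d$ of $d$ and every $\eta>0$, some play has regret at most $r+\eta$ and profit at least $\int\hat\pi\dd G$.
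\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:prune} to $\hat d$ to obtain $d^\circ$, which is also a trimming of $d$. Let $J_i$ and $J_i^\circ$ be consumer $i$'s losses under $d$ and $d^\circ$. Let $\mu_i$ be her original option, and let $\nu_i$ be a measurable $\eta$-minimizer of $J_i^\circ$. Offer $d^\circ$ and assign her $\mu_i\vee\nu_i$.

We have $(\mu_i\vee\nu_i)-\nu_i=\mu_i-(\mu_i\wedge\nu_i)$ as signed measures. Since $x-x^\circ$ is nondecreasing and costs are submodular,
\[
J_i^\circ(\mu_i\vee\nu_i)-J_i^\circ(\nu_i)\le J_i(\mu_i)-J_i(\mu_i\wedge\nu_i).
\]
The right side is at most her original regret, which gives the bound on regret. Finally, $\pi^\circ$ is nondecreasing, so $\int\pi^\circ\dd(\mu_i\vee\nu_i)\ge\int\pi^\circ\dd\mu_i\ge\int\hat\pi\dd\mu_i$.
\end{proof}

\subsubsection*{B.2\quad The Depth--Reach Inequality}

\begin{proof}[Proof of Proposition~\ref{prop:main}(a)]
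Take plays with vanishing regret whose outcomes converge to the equilibrium. Their tariffs $P_n$ are convex and $1$-Lipschitz, so $P_n'\to P'$ almost everywhere and in $L^1$. Fix $\phi$, trim each menu by \eqref{eq:trim}, and apply Lemma~\ref{lem:respond} with $\eta=1/n$. In the limit,
\[
\E[P(d)-L(d)]\ge\E\Bigl[\int_0^d\phi P'\dd q-L\Bigl(\int_0^d\phi\dd q\Bigr)\Bigr].
\]
Take $\phi=1-\varepsilon\one_C$ for a Borel set $C$, and write $\Psi(q)=\Leb(C\cap[0,q])$. Then
\[
\E\,\frac{L(d)-L(d-\varepsilon\Psi(d))}{\varepsilon}\le\int_C P'(q)\Pr(d\ge q)\dd q.
\]
Let $\varepsilon\downarrow0$. By Fatou's lemma, the left side can be replaced by
\[
\E[L'(d)\Psi(d)]=\int_C\E[L'(d)\one\{d\ge q\}]\dd q.
\]
As $C$ is arbitrary, $\E[L'(d)\one\{d\ge q\}]\le P'(q)\Pr(d\ge q)$ for almost every $q$. Approaching any $q>0$ from below through such points gives \eqref{eq:DR}.

Since $L'$ is nondecreasing, \eqref{eq:DR} implies $L'(q)\le P'(q)$ whenever $q>0$ and $\Pr(d\ge q)>0$. Almost every realized value $q$ of $d$ has $\Pr(d\ge q)>0$. So \eqref{eq:IC} gives $L'(d)\le\theta$ almost surely. By \eqref{eq:dbar}, $d\le\bar d(\theta)$, and thus $x\le\theta d\le\bar x(\theta)$.
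\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(b)]
Let $d$ and $G$ be the menu and the distribution, and let $\theta_i$ be the $i$-quantile of $G$. Give consumer $i$ the options $\delta_t$ for $t\le\theta_i$, at cost $x(\theta_i)-x(t)$. Under $d$ she is indifferent among them. Assigning her $\delta_{\theta_i}$ gives the desired outcome with zero regret. It remains to show that any play with regret $r$ earns at most $\int\pi\dd G+r$.

\emph{Step 1: no trimming is profitable when $G$ is fixed.} Let $d^\circ$ be the trimming defined by $\phi$, and let $\psi=1-\phi$. By \eqref{eq:trim} and convexity of $L$,
\[
\int(\pi-\pi^\circ)\dd G\ge\int_0^{\xm}\psi(q)\,\E\bigl[(P'(q)-L'(d))\one\{d\ge q\}\bigr]\dd q\ge0.
\]
Here \eqref{eq:DR} gives both the integrability needed for Fubini's theorem and the last inequality.

\emph{Step 2: recovering gaps from depths.} For nondecreasing $f$ with $f(0)=0$ and $\int_0^1f(t)t^{-2}\dd t<\infty$, define $Df(0)=0$ and
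\[
Df(\theta)=\frac{f(\theta)}{\theta}+\int_0^\theta\frac{f(t)}{t^2}\dd t\qquad(\theta>0).
\]
The operator $D$ is additive and preserves pointwise order. The function $Df$ is nondecreasing, because $Df(\theta)-Df(t)\ge[f(\theta)-f(t)]/\theta$ for $t<\theta$. Substituting $Df$ into \eqref{eq:x} returns $f$, because $\int_0^\theta Df=\theta\int_0^\theta f(t)t^{-2}\dd t$. Finally, for any menu, $\theta^{-1}\int_0^\theta d(t)\dd t$ has derivative $x(\theta)/\theta^2$ almost everywhere and tends to $d(0+)$ at zero. Hence $Dx=d-d(0+)$ on $(0,1]$.

\emph{Step 3: arbitrary deviations.} Take a play with menu $\tilde d$ and choices $\delta_{t_i}$. Let $e(\theta)=\sup_{t\le\theta}[x(t)-\tilde x(t)]$, which is nonnegative because both depths vanish at zero. By \eqref{eq:reflect}, both $e$ and $\hat x=x-e$ are nonnegative and nondecreasing, and $\hat x\le\tilde x$.

Put $\hat d=D\hat x$. This menu has depth $\hat x$ and satisfies $\hat d\le D\tilde x\le\tilde d$. It is a trimming of $d$, because $d-\hat d$ equals $d(0)$ at zero and $d(0+)+De$ elsewhere. Consumer $i$'s regret is
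\[
r_i=\tilde x(t_i)-x(t_i)+e(\theta_i)\ge\tilde x(t_i)-\hat x(t_i).
\]
Apply Lemma~\ref{lem:prune} to $\hat d$ to obtain $d^\circ$. Then
\[
\tilde\pi(t_i)\le\hat\pi(t_i)+r_i\le\pi^\circ(t_i)+r_i\le\pi^\circ(\theta_i)+r_i.
\]
Integrate over $i$ and apply Step 1.
\end{proof}

\subsubsection*{B.3\quad Survival and Average Depth}

\begin{proof}[Proof of Proposition~\ref{prop:survive}]
Let $g(\theta)=(\theta-\ell_0)^+$ and $k=\int_0^1k_i\dd i$.

Suppose that $k>0$, and offer $d=\varepsilon g$ with $0<\varepsilon<\min\{\xm,k/2\}$. Then $x=\varepsilon(\ell_0g+g^2/2)\le\varepsilon$ and $L(d)\le gL(\varepsilon)$. A consumer with regret at most $\varepsilon$ spends at most $2\varepsilon$ on cognition, so $\int g\dd\mu_i\ge k_i-2\varepsilon$. By Jensen's inequality, every play of this menu in which all regrets are at most $\varepsilon$ earns at least
\[
\varepsilon\Bigl[\frac{(k-2\varepsilon)^2}{2}-\Bigl(\frac{L(\varepsilon)}{\varepsilon}-\ell_0\Bigr)\Bigr].
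\]
Fix $\varepsilon$ so small that this is positive, and let regret vanish. Equilibrium profit is therefore positive, and so is $\E x$.

Suppose instead that $k=0$ and costs are submodular. Take any play, and a consumer with $k_i=0$, option $\mu$ and regret $r_i$. Choose $\nu$ with $\kappa_i(\nu)+\int g\dd\nu\le\eta$, and let $\lambda=\mu\wedge\nu$. Submodularity gives $\kappa_i(\lambda)\le\kappa_i(\mu)+\eta$. Since $x-\pi=L\circ d$ is nondecreasing,
\[
\int\pi\dd(\mu-\lambda)\le\int x\dd(\mu-\lambda)\le r_i+\eta.
\]
Also $\pi(\theta)\le(\theta-\ell_0)d(\theta)\le\xm g(\theta)$, so $\int\pi\dd\lambda\le\xm\eta$. Letting $\eta\downarrow0$ gives $\int\pi\dd\mu\le r_i$. No attainable outcome has positive profit, so the menu $d\equiv0$ yields an equilibrium.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}(a)]
The function $H$ is continuous at $0$ because $0\le H(\theta)\le\theta\xm$. It is continuous at $1$ because $q-L(q)$ has a unique maximizer. Being convex and nondecreasing, it is thus continuous on $[0,1]$ and has a representation
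\[
H(y)=\int_{[0,1)}(y-\ell)^+\,\omega(\mathrm d\ell)
\]
with $\omega$ a nonnegative measure.

Consider the equilibrium, and let $Y=L'(d)$. By Proposition~\ref{prop:main} and \eqref{eq:dbar}, $Y\le1$ and $L(d)\le H(Y)$. Moreover, $Y>\ell$ if and only if $d>\bar d(\ell)$. If this event has positive probability, \eqref{eq:DR} and \eqref{eq:M} give
\[
\E(Y-\ell)^+=\lim_{q\downarrow\bar d(\ell)}\E[(Y-\ell)\one\{d\ge q\}]\le M_G(\ell).
\]
Otherwise the same bound is trivial. Hence $\E L(d)\le\int M_G\dd\omega$.

Now take an optimal menu $d_0$ for the exogenous distribution $G$, and let $R(q)=G(\{d_0\ge q\})$. By Lemma~\ref{lem:exo} and \eqref{eq:M}, $-R(q)$ is a subgradient of the convex function $M_G$ at $L'(q)$ for almost every $q$. By \eqref{eq:dbar}, the image of the measure $L'(q)\dd q$ on $(0,\bar x]$ under $L'$ has distribution function $H$. This image has no atoms, and $M_G$ has at most countably many kinks. Therefore
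\[
\int L(d_0)\dd G\ge\int_0^{\bar x}R(q)L'(q)\dd q=\int_0^1-M_G'(\ell)\,\omega([0,\ell])\dd\ell=\int M_G\dd\omega,
\]
where the last step uses Tonelli's theorem and $M_G(1)=0$.

Average allocative loss is thus weakly lower in the equilibrium than in the benchmark. By \eqref{eq:profit}, so is profit. Average depth is the sum of the two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}(b)]
Suppose that no such population exists. We show that $H$ is convex. Fix $0<a<a_1\le b_1<b\le1$, and choose $w\in(0,1)$ with $(1-w)(a_1-a)=w(b-b_1)$. Let
\[
s=(1-w)a+wb=(1-w)a_1+wb_1,\qquad G=(1-w)\delta_s+w\delta_b.
\]
Every menu has $x(s)\le sd(s)$ and $x(b)-x(s)\le b[d(b)-d(s)]$. Thus
\[
\int x\dd G\le(1-w)a\,d(s)+wb\,d(b),
\]
with equality for right-continuous step menus that start at zero and jump only at $s$ and $b$. It follows that an optimal exogenous menu has $d(s)$ maximizing $aq-L(q)$ and $d(b)$ maximizing $bq-L(q)$. Its average depth is at most $(1-w)a\bar d(a)+wb\bar d(b)$.

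Consider the step menu with $d(s)=\bar d(a_1)$ and $d(b)=\bar d(b_1)$. For $0<q\le d(s)$, the left side of \eqref{eq:DR} is at most $(1-w)a_1+wb_1=s=P'(q)$. For $d(s)<q\le d(b)$, it is at most $b_1<b=P'(q)$. By Proposition~\ref{prop:main}(b), this menu and $G$ form an equilibrium for some population with deterministic cognition. Our supposition then gives
\[
a\,\frac{\bar d(a_1)-\bar d(a)}{a_1-a}\le b\,\frac{\bar d(b)-\bar d(b_1)}{b-b_1}.
\]
Optimality of $\bar d(a_1)$ gives $H(a_1)-H(a)\le a_1[\bar d(a_1)-\bar d(a)]$. Optimality of $\bar d(b_1)$ gives $H(b)-H(b_1)\ge b_1[\bar d(b)-\bar d(b_1)]$. Writing $\sigma(I)$ for the slope of the chord of $H$ over an interval $I$, we obtain
\[
\frac{a}{a_1}\,\sigma([a,a_1])\le\frac{b}{b_1}\,\sigma([b_1,b]).
\]
Take adjacent closed intervals $I_1,I_2\subset(0,1]$, with $I_1$ on the left, and cut each into $n$ equal pieces. Some piece of $I_1$ has slope at least $\sigma(I_1)$, and some piece of $I_2$ has slope at most $\sigma(I_2)$. Apply the last inequality to these pieces and let $n\to\infty$. This gives $\sigma(I_1)\le\sigma(I_2)$. So $H$ is convex on $(0,1]$ and, by continuity at zero, on $[0,1]$.
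\end{proof}

\section{Proofs for Section~\ref{sec:PA}}

The populations constructed here are finite, so we need only consider plays with zero regret.

\begin{proof}[Proof of Proposition~\ref{prop:safe}]
If $\mathcal A$ is ordered, costs are submodular and Proposition~\ref{prop:main}(a) applies.

Otherwise there are $A,B\in\mathcal A$ and $0<s<t\le1$ with $S_B(s)>S_A(s)$ and $S_A(t)>S_B(t)$. Survival functions are left-continuous. We may therefore take $t<1$ and choose $t_0\in(s,t)$ such that
\[
\gamma=\min\{S_B(s)-S_A(s),\ S_A(t)-S_B(t_0)\}>0.
\]

\emph{Step 1: the construction.} Let $m_0=1-t_0/t$. Put $K_1=\gamma m_0K/2$ and $X=5K/\gamma$, where $K>0$ is so small that $X/s+K/t+K_1\le1$. Choose $N$ with
\[
Ns(1/t_0-1/t)\ge1\qquad\text{and}\qquad N(1-t)K_1\ge1.
\]
Then choose $\ell\in(s,t_0)$ so close to $s$ that $(N+2)(\ell/s-1)X<K_1$. Let $m=1-\ell/t\ge m_0$ and $Q=mK+(1-\ell)K_1$. Note that $NQ\ge NmK+1$.

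The market is $u(z)=z$, $v(z)=0$, $c(z)=(1-\ell)z$. It has $\xm=1$, $L(q)=\ell q$ and $\bar x(s)=0$. There are three classes of consumers, in proportions $1:N:1$.
\begin{itemize}
\item Class 1 has only the option $\delta_s$.
\item Class 2 has the options $\delta_1,\delta_t,\delta_s$, at costs $0$, $K_1$, $K+K_1$.
\item Class 3 has the options $B,A$, at costs $0$, $3K$.
\end{itemize}
Below, total profit is multiplied by $N+2$.

\emph{Step 2: a play with $x(s)=0$ earns at most $NQ+S_B(t_0)Q$.} Consumers of degree $s$ yield at most zero. Self-selection gives
\begin{equation}\label{eq:inc}
\pi(\theta_2)-\pi(\theta_1)\le(1-\ell/\theta_2)[x(\theta_2)-x(\theta_1)]\qquad(\theta_1<\theta_2),
\end{equation}
and $\pi(0)\le0$. Applying \eqref{eq:inc} along $0,t_0,t,1$ gives
\begin{equation}\label{eq:chain}
\pi(t)\le mx(t)-x(t_0)/N,\qquad \pi(1)\le\pi(t)+(1-\ell)[x(1)-x(t)].
\end{equation}

Suppose that $\delta_1$ is not optimal for class 2. A member who chooses $\delta_t$ faces $x(t)\le K$, so every member yields at most $mK$. Class 3 yields at most $1$. Total profit is at most $NmK+1\le NQ$.

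Suppose that $\delta_1$ is optimal for class 2. Then $x(1)\le K+K_1$ and $x(1)-x(t)\le K_1$. Since $m\le1-\ell$,
\[
mx(t)+(1-\ell)[x(1)-x(t)]=mx(1)+(1-\ell-m)[x(1)-x(t)]\le Q.
\]
By \eqref{eq:chain}, each member of class 2 yields at most $Q-x(t_0)/N$. This includes those who choose $\delta_s$, because $NQ\ge1\ge x(t_0)$. Class 3 chooses $B$, because $x(1)<3K$. We have $\pi(\theta)\le x(t_0)$ for $\theta<t_0$. For $\theta\in[t_0,t]$, \eqref{eq:inc} gives $\pi(\theta)\le mx(t)\le Q$. For $\theta>t$, it gives $\pi(\theta)\le mx(t)+(1-\ell)[x(1)-x(t)]\le Q$. So class 3 yields at most $x(t_0)+S_B(t_0)Q$. Adding up proves the claim.

\emph{Step 3: a more profitable play.} Let $d$ be the right-continuous step menu that starts at zero and jumps by $X/s$, $K/t$ and $K_1$ at $s$, $t$ and $1$. Its depth jumps by $X$, $K$ and $K_1$ at these points. Class 2 is indifferent among its options, and we assign it $\delta_1$. Class 3 is willing to choose $A$, since
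\[
\int x\dd B-\int x\dd A\ge\gamma X-K-K_1\ge3K.
\]
Total profit is at least $NQ+S_A(t)mK-(N+2)(\ell/s-1)X$. This exceeds the bound in Step 2, because
\[
S_A(t)mK-S_B(t_0)Q\ge\gamma mK-K_1\ge K_1>(N+2)(\ell/s-1)X.
\]
Every equilibrium therefore has $x(s)>0$, and so exploits all of class 1.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:big}]
Both $u-c$ and $v-c$ are concave with unique maximizer $1-\varepsilon$. Thus $\bar x=\varepsilon$ and $L(q)=(1+\varepsilon^2/2)(q-\varepsilon)^+$. With at most one tool, options are ordered and Proposition~\ref{prop:main}(a) applies.

Suppose that both tools are available, and write $s=1-\varepsilon/2$. A consumer who chooses $\delta_1$ faces $\varepsilon x(1)\le\kappa(A)$, and so yields at most $\varepsilon/2$. One who chooses $A$ yields at most $\varepsilon(1-\varepsilon)$, because $\pi(0)\le0$ and $\pi(1)\le\max_q\{q-L(q)\}=\varepsilon$. Profit is thus at most $\varepsilon(1-\varepsilon)$ unless a positive mass chooses $B$.

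Now let the gap jump from $0$ to $\varepsilon$ at $s$, and to $1$ at $1$. Then $x(s)=s\varepsilon$ and $x(1)=1-\varepsilon^2/2$. Consumers prefer $A$ to $\delta_1$. They prefer $B$ to $A$, because
\[
\int x\dd A-\int x\dd B=\varepsilon[x(1)-2x(s)]>\varepsilon(1-2\varepsilon).
\]
Profit exceeds $s\varepsilon-\varepsilon^2/2=\varepsilon(1-\varepsilon)$.

So $B$ is chosen in every equilibrium. Its being weakly preferred to $A$ requires $x(1)\ge1-2\varepsilon$. Each option puts probability at least $1-2\varepsilon$ on degree $1$, and therefore $\E x\ge(1-2\varepsilon)^2$.
\end{proof}

\end{document}
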